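\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Atrop}{\mathcal{A}_{\mathrm{trop}}}
\newcommand{\Alim}{\mathcal{A}_{\mathrm{lim}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\iP}{\breve{P}}
\newcommand{\iX}{\breve{X}_P}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

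\begin{document}

\title[Toric K\"ahler rays and convexity]{Toric K\"ahler rays, quantization
and compact tropical amoebas by elementary convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baier, Florentino, Mour\~ao and Nunes showed that, along a geodesic ray of toric
K\"ahler metrics, the compact amoebas of a family of hypersurfaces converge, in
Legendre transformed variables, to a projection of a tropical amoeba. We give a
short proof. The projection solves a convex minimization problem in which the
initial symplectic potential is only a bounded perturbation, and one inequality
then replaces all the analysis at the boundary of the moment polytope. The same
inequality gives the optimal rate of convergence.

We also give short proofs of their three theorems on geometric quantization along
these rays.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

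A smooth convex function on the moment polytope of a toric manifold generates a
ray of toric K\"ahler structures. In \cite{BFMN}, Baier, Florentino, Mour\~ao and
Nunes determined what becomes of polarizations, holomorphic sections and
hypersurfaces at the far end of such a ray. They list four main results, and refer
to the last one, on the limit of compact amoebas, as the main theorem. The
difficulty in its proof lies at the boundary of the polytope, where the gradient
of the symplectic potential blows up. Our observation is that this gradient is
needed only in an expression which convexity bounds by the potential itself, and
the potential is bounded.

Throughout, $P\subset\R^n$ is a Delzant polytope with integral vertices,
$M=P\cap\Z^n$, and $(X_P,\omega)$ is the corresponding compact toric manifold
\cite{De}, with moment map $\mu:X_P\to P$. We fix a symplectic potential $g_0$ and
a strictly convex function $\psi\in C^\infty(P)$, and denote by $J_s$ the complex
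structure with potential
\[
 g_s=g_0+s\psi,\qquad s\geq 0.
\]
The Hessian of $\psi$ is allowed to degenerate unless we say otherwise. We write
$\LL_g=\partial g/\partial x$ for the Legendre map of a function $g$. The paper
contains the following.

\renewcommand{\labelenumi}{\textbf{\arabic{enumi}.}}
\begin{enumerate}
\item In Section \ref{quant} we prove Theorems \ref{real}, \ref{pol} and
\ref{delta}, which are the three results of \cite{BFMN} on quantization.
\item In Section \ref{mainproof} we prove the main theorem of \cite{BFMN}, stated
here as Theorem \ref{main}. The proof is independent of Section \ref{quant} and
quotes no result about amoebas.
\item In Section \ref{ratesec} we show that, for $\Hess\psi>0$, the compact
amoebas converge at the rate $(\log s)/s$, and that this cannot be improved in
general.
\end{enumerate}

We now give the statements.

\subsection{Geometric quantization along the ray}

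Let $L\to X_P$ be the prequantum line bundle. The $\T^n$-orbits $O_x=\mu^{-1}(x)$
define a singular real polarization $\PP_\R$, and $J_s$ defines a K\"ahler
polarization $\PP^s$. Each $m\in M$ determines a monomial $J_s$-holomorphic section
$\sigma^m_s$ of $L$ and a distributional section $\delta^m$ with support $O_m$; see
(\ref{monomial}) and (\ref{defdelta}). We write $\iota$ for the inclusion of smooth
sections into distributional ones, and $C^\infty(\PP)$ for the sheaf of smooth
vector fields with values in $\PP$.

\begin{thm}[{\cite[Theorem 1.1]{BFMN}}]\label{real}
The $\delta^m$, $m\in M$, form a basis of the space of distributional sections of
$L$ that are covariantly constant along $\PP_\R$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{BFMN}}]\label{pol}
Suppose that $\Hess\psi>0$ on $P$. As $s\to\infty$, the polarizations $\PP^s$ have
a limit $\PP^\infty$ in the Lagrangian Grassmannian at every point of $X_P$, and
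$C^\infty(\PP^\infty)=C^\infty(\PP_\R)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{BFMN}}]\label{delta}
Let $m\in M$ and $\xi^m_s=\sigma^m_s/\|\sigma^m_s\|_{L^1}$. Then
$\iota(\xi^m_s)\to\delta^m$ in the sense of distributions as $s\to\infty$.
\end{thm}

These theorems have since been extended to half-form quantization
\cite{KMN1,KMN2}, to flag manifolds and other toric degenerations \cite{HK,HHK},
and to mixed polarizations \cite{LW,GMN,WY}. Our proofs of them shorten existing
arguments. The use of the weight decomposition in Theorem \ref{real} is due to
Leung and Wang \cite{LW}. Theorem \ref{delta} rests, as in \cite{BFMN}, on Laplace's
principle, and the way we write $\sigma^m_s$ as a multiple of $\sigma^m_0$ also
underlies the coherent state transforms of \cite{KMN2}.

\subsection{Compact tropical amoebas}

Choose $a_m\in\C^*$ and $v(m)\in\R$ for each $m\in M$, and consider the
hypersurfaces
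\[
 Y_s=\Big\{\sum_{m\in M}a_m\e^{-sv(m)}\sigma^m_s=0\Big\}\subset(X_P,J_s).
\]
The sets $\mu(Y_s)\subset P$ are their compact amoebas (cf.\ \cite{GKZ}). Put
\[
 \eta_m(u)=m\cdot u-v(m),\qquad \eta(u)=\max_{m\in M}\eta_m(u),\qquad u\in\R^n .
\]
The tropical amoeba $\Atrop$ is the corner locus of $\eta$, that is, the set of $u$
at which the maximum is attained at least twice. Finally, let
\[
 \CC_p=\{c\in\R^n:\ c\cdot(x-p)\leq0\ \text{ for all }x\in P\}
\]
be the outer normal cone at $p\in P$. By Lemma \ref{proj} below, the sets
$\LL_\psi(p)+\CC_p$ partition $\R^n$. The projection $\pi:\R^n\to\LL_\psi P$
collapses each of them to the point $\LL_\psi(p)$.

\begin{thm}[{\cite[Theorem 1.7]{BFMN}}]\label{main}
As $s\to\infty$, the sets $\mu(Y_s)$ converge in the Hausdorff metric to a compact
set $\Alim\subset P$, and
\[
 \LL_\psi\Alim=\pi\Atrop .
\]
\end{thm}

\begin{rem}
In \cite{BFMN} this is proved for $\Hess\psi>0$, using the theorem of Mikhalkin
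and Rullg{\aa}rd \cite{Mi,R} on amoebas in $\R^n$. We know of no other earlier
proof. The two arguments are compared in Section \ref{relation}, where we also
record the origin of our ingredients.
\end{rem}

\section{Preliminaries and notation}\label{prelim}

This section collects the standard description of toric K\"ahler manifolds
\cite{De,Gui,Ab}, in the conventions of \cite{BFMN}. Write
$P=\{\ell_r\geq0,\ r=1,\dots,d\}$, with one affine function $\ell_r$, of primitive
integral gradient, for each facet. Over the interior $\iP$ of $P$ lies the open
dense set $\iX\cong\iP\times\T^n$, with action-angle coordinates $(x,\theta)$ in
which $\mu=x$ and $\omega=\sum\dd x_j\wedge\dd\theta_j$.

\subsection{Symplectic potentials}

A symplectic potential is a function
\[
 g_0=\tfrac12\sum_{r}\ell_r\log\ell_r+\varphi,\qquad \varphi\in C^\infty(P),
\]
such that $\Hess g_0>0$ on $\iP$ and $\det(\Hess g_0)\prod_r\ell_r$ is smooth and
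positive on $P$. In particular, \emph{$g_0$ is convex and continuous on the closed
polytope}. Each $g_s$ is again a symplectic potential, because $(\Hess g_0)^{-1}$
extends smoothly to $P$ and $\det(I+s(\Hess g_0)^{-1}\Hess\psi)\geq1$.

The map $\LL_{g_s}:\iP\to\R^n$ is a bijection, and
\begin{equation}\label{w}
 w^s=\e^{\LL_{g_s}(x)+\ii\theta}
\end{equation}
is a biholomorphism from $(\iX,J_s)$ to $(\C^*)^n$. The complement of $\iX$ is the
union of the irreducible divisors $\mu^{-1}(F)$, where $F$ runs over the facets.

Given a vertex, choose integral affine coordinates in which the adjacent facets
are given by $\ell_j=x_j$, $j=1,\dots,n$. The functions $w^s_j$ then extend to
$J_s$-holomorphic coordinates on the complement of the remaining divisors, and
$w^s_j$ vanishes exactly where $\mu_j$ does. These vertex charts cover $X_P$.

\subsection{The prequantum line bundle}

Over $\iX$, the bundle $L$ has a unitary frame $\one$ with
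$\nabla\one=-\ii(x\cdot\dd\theta)\one$. For $m\in M$, the section
\begin{equation}\label{monomial}
 \sigma^m_s=(w^s)^m\,\e^{g_s(x)-x\cdot\LL_{g_s}(x)}\,\one
\end{equation}
extends to a $J_s$-holomorphic section on $X_P$, which vanishes exactly over the
facets that do not contain $m$.

The rest of this section is needed only in Section \ref{quant}. The torus action
lifts to $L$, preserving $\nabla$ and $\one$. If $\partial_j$ denotes the global
vector field $\partial/\partial\theta_j$, the action on sections is generated by
the operators $\nabla_{\partial_j}+\ii\mu_j$. Thus a section $\Sigma$, smooth or
distributional, has weight $m\in\Z^n$ exactly when
\begin{equation}\label{weight}
 \nabla_{\partial_j}\Sigma=\ii(m_j-\mu_j)\Sigma,\qquad j=1,\dots,n.
\end{equation}
This holds for $\sigma^m_s$ and for its phase $e_m=\sigma^m_s/|\sigma^m_s|$. The
phase does not depend on $s$, and it is smooth on an invariant open set containing
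$\iX\cup O_m$.

Distributional sections are continuous functionals on smooth sections $\tau$ of
$L^{-1}$. Integrals over $X_P$ and divergences refer to the Liouville measure. One
sets
\[
 \iota(\sigma)(\tau)=\int_{X_P}\sigma\tau,\qquad
 (\nabla_Z\Sigma)(\tau)=\Sigma({}^t\nabla_Z\tau),\qquad
 {}^t\nabla_Z\tau=-(\dv Z)\tau-\nabla_Z\tau .
\]
We write $[f]$ for the average of a function $f$ under $\T^n$, and define
\begin{equation}\label{defdelta}
 \delta^m(\tau)=[e_m\tau]\big|_{O_m},
\end{equation}
the mean value of $e_m\tau$ on $O_m$.

The real polarization is $\PP_\R=\ker\dd\mu\subset TX_P\otimes\C$. Its smooth local
sections are precisely the vector fields tangent to the orbits, since the flows of
their real and imaginary parts preserve the fibers of $\mu$. We call $\Sigma$
covariantly constant if $\nabla_Z\Sigma=0$, on the domain of $Z$, for every such
vector field $Z$.

\section{Quantization}\label{quant}

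\subsection{The real polarization}

We need one fact about invariant functions.

\begin{lem}\label{ideal}
Let $f$ be smooth and $\T^n$-invariant near $O_m$. Then, near $O_m$, we have
$f=f|_{O_m}+\sum_j(\mu_j-m_j)f_j$ with smooth functions $f_j$.
\end{lem}

\begin{proof}
By the equivariant normal form \cite{De}, a neighborhood of $O_m$ is a product of
$k$ discs, $n-k$ intervals and $\T^{n-k}$ in which, for a suitable integral basis,
\[
 \mu-m=\big(\tfrac12|z_1|^2,\dots,\tfrac12|z_k|^2,y_{k+1},\dots,y_n\big).
\]
Here $f$ is a function of $(z,y)$, radial in each $z_j$. Set these variables to
zero one at a time. Each step changes $f$ by a smooth multiple of $\mu_j-m_j$. For
$y_j$ this is Taylor's formula. For $z_j$ it is the identity
\[
 f(z)-f(0)=|z|^2\int_0^1 t\log(1/t)\,(\Delta f)(tz)\,\dd t
\]
for radial functions on a disc, which is obtained by integrating
$\frac{\dd}{\dd t}\big(t\frac{\dd}{\dd t}f(tz)\big)=t|z|^2(\Delta f)(tz)$ against
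$\log(1/t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Let $Z$ be a local section of $\PP_\R$, let $\tau$ have compact support in its
domain, and put $f=\sigma^m_0\tau$. The Leibniz rule gives
\[
 \sigma^m_0\;{}^t\nabla_Z\tau=(\nabla_Z\sigma^m_0)\,\tau-\dv(fZ).
\]
The first term vanishes on $O_m$ by (\ref{weight}). The average $h=[\dv(fZ)]$
vanishes everywhere, because $Z\bar h=0$ and so
\[
 \int|h|^2=\int\bar h\,\dv(fZ)=-\int f\,Z\bar h=0.
\]
As $|\sigma^m_0|$ is a positive constant on $O_m$, we get
$\delta^m({}^t\nabla_Z\tau)=0$. Hence the $\delta^m$ are covariantly constant. They
are independent since their supports are disjoint.

Conversely, let $\Sigma$ be covariantly constant, and let
$\Sigma=\sum_{m\in\Z^n}\Sigma_m$ be its weakly convergent expansion into weight
components. Since $\nabla_{\partial_j}$ commutes with the action, it annihilates
each $\Sigma_m$, and (\ref{weight}) becomes $(\mu_j-m_j)\Sigma_m=0$. Therefore
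$\Sigma_m=0$ for $m\notin P$. For $m\in M$ we get $\Sigma_m=Te_m$, where $T$ is an
invariant distribution, supported in $O_m$ and annihilated by all the $\mu_j-m_j$.
By Lemma \ref{ideal},
\[
 \Sigma_m(\tau)=T(e_m\tau)=T([e_m\tau])=T(1)\,\delta^m(\tau).\qedhere
\]
\end{proof}

\subsection{The limit of the K\"ahler polarizations}

We describe $\PP^s$ by equations, which allows all points of $X_P$ to be treated
together.

\begin{proof}[Proof of Theorem \ref{pol}]
In a vertex chart, $\PP^s$ is the common kernel of the forms $\dd\bar w^s_j$. By
(\ref{w}) we have $w^s_j=\e^{s\psi_j\circ\mu}w^0_j$, where subscripts on $\psi$
denote partial derivatives. Fix a point $q$ and let $I=\{j:\mu_j(q)=0\}$. For
$j\in I$ we have $\dd\mu_j=0$ at $q$, and $\dd\bar w^s_j$ is a non-zero multiple of
$\dd\bar w^0_j$ there. For $j\notin I$ we have, at $q$,
\[
 \frac{\dd\bar w^s_j}{s\,\bar w^s_j}\longrightarrow
 \sum_{k\notin I}\psi_{jk}\,\dd\mu_k .
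\]
The matrix $(\psi_{jk})_{j,k\notin I}$ is invertible, and the $\dd\mu_k$,
$k\notin I$, are independent on the tangent space to $\{w^0_j=0,\ j\in I\}$. The $n$
limiting equations are therefore independent, and $\PP^s_q$ converges to
\[
 \PP^\infty_q=\ker\dd\mu\cap\bigcap_{j\in I}\ker\dd\bar w^0_j .
\]
This space contains the complexified tangent space of the orbit and is contained
in $\ker\dd\mu$. These two distributions have the same smooth sections.
\end{proof}

\subsection{The limit of the holomorphic sections}

The phase of $\sigma^m_s$ is fixed, so only its modulus has to be followed.

\begin{proof}[Proof of Theorem \ref{delta}]
By strict convexity, the continuous function
\[
 D(x)=\psi(m)-\psi(x)-(m-x)\cdot\LL_\psi(x)
\]
is positive on $P\setminus\{m\}$ and zero at $m$. We regard it as a function on
$X_P$. By (\ref{monomial}), $\sigma^m_s=\e^{s\psi(m)-sD}\sigma^m_0$. Hence the
invariant probability measure $\rho_s$ with density $|\xi^m_s|$ is proportional to
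$\e^{-sD}\rho_0$, and for every $\ep>0$
\[
 \rho_s\{D\geq2\ep\}\leq\frac{\e^{-2s\ep}}{\e^{-s\ep}\rho_0\{D<\ep\}}
 \longrightarrow0 .
\]
So $\rho_s$ concentrates on $O_m$. The function $[e_m\tau]$ is bounded, is
continuous near $O_m$, and equals $\delta^m(\tau)$ on $O_m$. Therefore
\[
 \iota(\xi^m_s)(\tau)=\int e_m\tau\,\dd\rho_s=\int[e_m\tau]\,\dd\rho_s
 \longrightarrow\delta^m(\tau).\qedhere
\]
\end{proof}

\section{Compact tropical amoebas}\label{amoebas}

For $s>0$, consider the bijection
\[
 \kappa_s=\tfrac1s\LL_{g_s}=\LL_\psi+\tfrac1s\LL_{g_0}:\ \iP\longrightarrow\R^n
\]
and the rescaled amoeba
\[
 \A_s=\Big\{\tfrac1s(\log|w_1|,\dots,\log|w_n|):\ w\in(\C^*)^n,\
 \sum_{m\in M}a_m\e^{-sv(m)}w^m=0\Big\}.
\]
By (\ref{w}) and (\ref{monomial}), $\mu(Y_s\cap\iX)=\kappa_s^{-1}\A_s$. Over a
vertex of $P$ exactly one of the $\sigma^m_s$ is non-zero, so $Y_s$ contains no
fixed point. Hence no component of the hypersurface $Y_s$ is a boundary divisor,
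and $Y_s\cap\iX$ is dense in $Y_s$. This gives
\begin{equation}\label{closure}
 \mu(Y_s)=\overline{\kappa_s^{-1}\A_s}.
\end{equation}

\subsection{Convergence to the limit amoeba}\label{mainproof}

We first obtain the projection by minimization.

\begin{lem}\label{proj}
For every $u\in\R^n$ there is exactly one point $p=p(u)\in P$ with
$u\in\LL_\psi(p)+\CC_p$, that is, with
\begin{equation}\label{vi}
 (u-\LL_\psi(p))\cdot(x-p)\leq0\qquad\text{for all }x\in P.
\end{equation}
Thus $\pi$ is well defined, and $\pi(u)=\LL_\psi(p(u))$.
\end{lem}

\begin{proof}
Condition (\ref{vi}) says that $p$ minimizes the strictly convex function
$\psi(x)-u\cdot x$ on the compact convex set $P$.
\end{proof}

We measure distances in $P$ by
\[
 B(x,p)=(\LL_\psi(x)-\LL_\psi(p))\cdot(x-p).
\]
This function is continuous on $P\times P$ and, by strict convexity, positive off
the diagonal. The next inequality is the main step.

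\begin{lem}\label{key}
Let $s>0$, $x\in\iP$, $u\in\R^n$ and $p=p(u)$. Then
\[
 B(x,p)\leq(\kappa_s(x)-u)\cdot(x-p)+\frac{g_0(p)-g_0(x)}{s}.
\]
\end{lem}

\begin{proof}
By the definition of $\kappa_s$,
\[
 B(x,p)=(\kappa_s(x)-u)\cdot(x-p)+(u-\LL_\psi(p))\cdot(x-p)
 +\tfrac1s\,\LL_{g_0}(x)\cdot(p-x).
\]
The middle term is at most $0$ by (\ref{vi}). Since $g_0$ is convex on $P$, it lies
above its tangent plane at $x$, so $\LL_{g_0}(x)\cdot(p-x)\leq g_0(p)-g_0(x)$.
\end{proof}

The remaining ingredient is the known comparison of $\A_s$ with $\Atrop$
\cite{Mi,R,AKNR}, which we prove in full.

\begin{lem}\label{trop}
There is a constant $R$ such that, for all $s>0$, every point of either of the sets
$\A_s$, $\Atrop$ is within distance $R/s$ of a point of the other.
\end{lem}

\begin{proof}
Let $u\in\A_s$, and let $m\neq m'$ give the largest and the second largest of the
numbers $\eta_k(u)$, $k\in M$. The triangle inequality yields
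$|a_m|\e^{s\eta_m(u)}\leq\e^{s\eta_{m'}(u)}\sum_k|a_k|$. Hence
$\eta_m(u)-\eta_{m'}(u)\leq R_1/s$, where $R_1=\log(\sum_k|a_k|/\min_k|a_k|)$. Move
from $u$ in the direction $m'-m$. Since $|m'-m|\geq1$, the function $\eta_{m'}$
catches up with $\eta_m$ within distance $R_1/s$. The first point at which some
$\eta_k$ with $k\neq m$ does so lies in $\Atrop$.

For the other direction, fix $b\in\Z^n$ such that the integers $m\cdot b$, $m\in M$,
are distinct. Let $K$ be the compact set of those $t\in[0,1]^M$ that have at least
two entries equal to $1$. For $t\in K$, the entire function
\[
 f_t(\zeta)=\sum_{m\in M}a_mt_m\,\e^{(m\cdot b)\zeta}
\]
is a Laurent polynomial in $\e^\zeta$ with at least two terms. So it has a zero,
and it is not identically zero. By Rouch\'e's theorem, the sets
\[
 K_r=\{t\in K:\ f_t\text{ has a zero with }|\zeta|<r\}
\]
are open in $K$. They increase with $r$ and cover $K$, so $K=K_r$ for some $r$.
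Now let $u\in\Atrop$. The numbers $t_m=\e^{s(\eta_m(u)-\eta(u))}$ define a point
of $K$. If $\zeta$ is a zero of $f_t$ with $|\zeta|<r$, then $w=\e^{su+\zeta b}$
satisfies $\sum a_m\e^{-sv(m)}w^m=0$. Thus
$u+\frac1s(\operatorname{Re}\zeta)\,b\in\A_s$, and we can take
$R=\max\{R_1,r|b|\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call $x\in\iP$ and $u\in\R^n$ \emph{partners} if $|\kappa_s(x)-u|\leq R/s$. By
Lemma \ref{trop}, each point of $\kappa_s^{-1}\A_s$ has a partner in $\Atrop$, and
conversely. By Lemma \ref{key}, partners satisfy
\[
 B(x,p(u))\leq C/s,\qquad C=R\diam P+2\max_P|g_0| .
\]
In view of (\ref{closure}), the Hausdorff distance therefore satisfies
\[
 d_H\big(\mu(Y_s),\,p(\Atrop)\big)\leq
 \max\{|x-x'|:\ x,x'\in P,\ B(x,x')\leq C/s\}.
\]
The right hand side tends to $0$, because $B$ is continuous on the compact set
$P\times P$ and positive off the diagonal.

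It remains to see that $p(\Atrop)$ is closed. For a closed face $F$ of $P$,
including $P$ itself, the polyhedral cone $\CC_F=\bigcap_{x\in F}\CC_x$ equals
$\CC_x$ for every $x$ in the relative interior of $F$. Hence
\[
 p(\Atrop)=\bigcup_F\,\{x\in F:\ \LL_\psi(x)\in\Atrop+(-\CC_F)\}.
\]
Each set $\Atrop+(-\CC_F)$ is a finite union of polyhedra, and so is closed. Thus
$\Alim=p(\Atrop)$, and applying $\LL_\psi$ gives $\LL_\psi\Alim=\pi\Atrop$.
\end{proof}

\subsection{The rate of convergence}\label{ratesec}

In applying Lemma \ref{key} we used only that $g_0$ is bounded. Its modulus of
continuity gives more.

\begin{prop}\label{rate}
If $\Hess\psi>0$ on $P$, then $d_H(\mu(Y_s),\Alim)=O((\log s)/s)$ as $s\to\infty$.
\end{prop}

\begin{proof}
Let $s\geq2$, let $x,u$ be partners, and put $r=|x-p(u)|$. It suffices to bound $r$,
and we may assume $r\geq1/s$. On bounded intervals, $t\log t$ has modulus of
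continuity $O(r+r\log^+(1/r))$. Hence $|g_0(p(u))-g_0(x)|\leq C'r\log s$, with $C'$
depending only on $g_0$. If $c>0$ is a lower bound for the eigenvalues of
$\Hess\psi$, Lemma \ref{key} gives
\[
 cr^2\leq B(x,p(u))\leq r\,\frac{R+C'\log s}{s}.\qedhere
\]
\end{proof}

\begin{ex}\label{example}
Take $P=[0,1]$, $\varphi=0$, $\psi=x^2/2$, $v=0$, $a_0=1$ and $a_1=2$. Then
$\A_s=\{-(\log2)/s\}$, $\Atrop=\{0\}$ and $\Alim=\{0\}$. The compact amoeba consists
of the solution $x_s$ of
\[
 2sx=\log\frac{1-x}{4x}.
\]
The left side increases with $x$ and the right side decreases. At
$x=\alpha(\log s)/(2s)$, with $\alpha>0$ fixed, they equal $\alpha\log s$ and
$(1+o(1))\log s$ respectively. Hence $x_s\sim(\log s)/(2s)$, and the rate in
Proposition \ref{rate} is attained.
\end{ex}

\subsection{Relation to earlier arguments}\label{relation}

The reduction (\ref{closure}) to the maps $\kappa_s$ is taken from \cite{BFMN}. The
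proof given there continues with convergence on compact subsets of $\iP$
(Lemma 4.4), the asymptotic direction of $\LL_{g_0}$ at each face (Lemma 4.5), and
a construction of separating hyperplanes in vertex coordinates (Lemma 4.6). The
first two show that $\kappa_s^{-1}$ converges pointwise. Passing from points to sets
then takes the third lemma and two subsequence arguments in the Hausdorff topology,
each with two inclusions.

Lemma \ref{key} replaces all of these steps. With $u=\kappa_s(x)$, it shows that
$\kappa_s^{-1}\to p$ uniformly on the whole of $\R^n$. We also avoid the inclusion
$\Atrop\subset\A_s$, which is used in the last step of \cite{BFMN} and which, by
Example \ref{example}, holds in general only up to an error $O(1/s)$.

The tools themselves are old. The map $p$ is a projection in the sense of Bregman
\cite{Br}, written in the dual variable. For quadratic $\psi$, the map $\pi$ was
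identified with a nearest point projection in \cite[Remark 4.8]{BFMN}, and the
positivity of $B$ is used in \cite[Lemmas 4.6 and 4.7]{BFMN}. Lemma \ref{key} is an
instance of the usual stability estimate for variational inequalities and
perturbed minimization problems \cite{KS,AW}; what we add is its application to
$\kappa_s$. Lemma \ref{trop} is a quantitative form of the theorem of Mikhalkin and
Rullg{\aa}rd \cite{Mi,R}. Avenda\~no, Kogan, Nisse and Rojas \cite{AKNR} obtain
estimates of this kind with explicit constants, likewise from the triangle
inequality and a restriction to a curve. Since the value of $R$ plays no role here,
compactness of $K$ takes the place of their bounds for roots.

\begin{thebibliography}{AKNR}

\bibitem[Ab]{Ab} M. Abreu, \emph{K\"ahler geometry of toric manifolds in symplectic
coordinates}, in: Symplectic and contact topology: interactions and perspectives,
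Fields Inst. Commun. 35, Amer. Math. Soc., 2003, 1--24.

\bibitem[AW]{AW} H. Attouch and R. J.-B. Wets, \emph{Quantitative stability of
variational systems II. A framework for nonlinear conditioning}, SIAM J. Optim.
\textbf{3} (1993), 359--381.

\bibitem[AKNR]{AKNR} M. Avenda\~no, R. Kogan, M. Nisse and J. M. Rojas,
\emph{Metric estimates and membership complexity for Archimedean amoebae and
tropical hypersurfaces}, arXiv:1307.3681.

\bibitem[BFMN]{BFMN} T. Baier, C. Florentino, J. M. Mour\~ao and J. P. Nunes,
\emph{Toric K\"ahler metrics seen from infinity, quantization and compact tropical
amoebas}, J. Differential Geom. \textbf{89} (2011), 411--454. Statement numbers
refer to arXiv:0806.0606.

\bibitem[Br]{Br} L. M. Bregman, \emph{The relaxation method of finding the common
point of convex sets and its application to the solution of problems in convex
programming}, USSR Comput. Math. Math. Phys. \textbf{7} (1967), 200--217.

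\bibitem[De]{De} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de
l'application moment}, Bull. Soc. Math. France \textbf{116} (1988), 315--339.

\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser,
1994.

\bibitem[GMN]{GMN} A. Gouveia, J. M. Mour\~ao and J. P. Nunes, \emph{Mabuchi rays,
test configurations and quantization for toric manifolds}, arXiv:2407.05860.

\bibitem[Gui]{Gui} V. Guillemin, \emph{Kaehler structures on toric varieties},
J. Differential Geom. \textbf{40} (1994), 285--309.

\bibitem[HHK]{HHK} M. Hamilton, M. Harada and K. Kaveh, \emph{Convergence of
polarizations, toric degenerations, and Newton--Okounkov bodies}, arXiv:1612.08981.

\bibitem[HK]{HK} M. Hamilton and H. Konno, \emph{Convergence of K\"ahler to real
polarizations on flag manifolds via toric degenerations}, arXiv:1105.0741.

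\bibitem[KS]{KS} D. Kinderlehrer and G. Stampacchia, \emph{An introduction to
variational inequalities and their applications}, Academic Press, 1980.

\bibitem[KMN1]{KMN1} W. D. Kirwin, J. M. Mour\~ao and J. P. Nunes,
\emph{Degeneration of K\"ahler structures and half-form quantization of toric
varieties}, arXiv:1011.3363.

\bibitem[KMN2]{KMN2} W. D. Kirwin, J. M. Mour\~ao and J. P. Nunes, \emph{Complex
symplectomorphisms and pseudo-K\"ahler islands in the quantization of toric
manifolds}, Math. Ann. \textbf{364} (2016), 1--28.

\bibitem[LW]{LW} N. C. Leung and D. Wang, \emph{Geometric quantizations of mixed
polarizations on K\"ahler manifolds with T-symmetry}, arXiv:2301.01011.

\bibitem[Mi]{Mi} G. Mikhalkin, \emph{Decomposition into pairs-of-pants for complex
algebraic hypersurfaces}, Topology \textbf{43} (2004), 1035--1065.

\bibitem[R]{R} H. Rullg{\aa}rd, \emph{Polynomial amoebas and convexity}, Research
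Report 2001:8, Department of Mathematics, Stockholm University.

\bibitem[WY]{WY} D. Wang and Y. Yau, \emph{Limits of quantization from mixed to
real polarizations on toric varieties}, arXiv:2608.23436.

\end{thebibliography}

\end{document}
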